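\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\DeclareMathOperator{\dom}{dom}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}

\title[Pircon kernels and quasiparabolic sets]{Pircon kernels, quasiparabolic sets, and a signed Polo theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a pircon system has the up-down symmetry of Caselli and Marietti if and only if it is an order ideal of a quasiparabolic set with a bar operator, and if and only if its $R$-polynomials form a kernel and still do after any two-element extension of a specific kind. We then show that every polynomial with integer coefficients and constant term $1$ is a Kazhdan--Lusztig polynomial of such a system.
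\end{abstract}

\maketitle

\section{Introduction}

Special matchings compute the Kazhdan--Lusztig $R$-polynomials of lower Bruhat intervals \cite{BCM1}. This has led to Kazhdan--Lusztig theories for abstract posets, first for diamonds \cite{BCM2} and then for pircons \cite{M}. The $R$-polynomials of a pircon do not always form a kernel in the sense of Stanley \cite{S}, so $P$-polynomials may fail to exist. Caselli and Marietti \cite{CM} found a sufficient condition, the up-down symmetry, and used it to build Hecke algebra modules, bar involutions and Kazhdan--Lusztig bases.

Two basic questions about this theory remain. Which pircon systems does it cover? And which of the deep properties of the classical polynomials does it retain? The natural candidates are nonnegativity, proved for all Coxeter groups by Elias and Williamson \cite{EW}, and combinatorial invariance, recently proved in \cite{O}.

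For the first question, we show that the theory coincides with one that has a group-theoretic origin. Rains and Vazirani \cite{RV} introduced quasiparabolic sets in order to deform permutation representations of Coxeter groups, and Marberg \cite{Mar} constructed canonical bases for those that admit a bar operator. Abdallah, Hansson and Hultman \cite{AHH} proved that the Bruhat order of a quasiparabolic set with a minimum is a pircon. Theorem~\ref{main} goes in the opposite direction: \emph{a pircon system has the up-down symmetry if and only if it is an order ideal of a quasiparabolic set with a bar operator.} The same theorem gives a converse to the kernel theorem of \cite{CM}: the up-down symmetry is exactly the condition for the kernel property to survive certain extensions by two elements.

For the second question, the answer is as negative as it can be. Polo \cite{Po} proved that every polynomial with nonnegative integer coefficients and constant term $1$ is a Kazhdan--Lusztig polynomial of a symmetric group (see \cite{Ca} for a combinatorial proof). Theorem~\ref{polo} removes the sign condition: \emph{every polynomial with integer coefficients and constant term $1$ is a Kazhdan--Lusztig polynomial of a pircon system with the up-down symmetry.} The pircon can be taken to be a distributive lattice. Thus the special matching recursions, the Hecke algebra action and the bar involution together put no restriction at all on the nonconstant coefficients. Combinatorial invariance fails as well (Example~\ref{six}).

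Rains and Vazirani conjectured that every quasiparabolic set that is bounded below has a bar operator. We do not settle this conjecture. We show that it is equivalent to the statement that matchings preserving the Bruhat graph of a finite pircon always satisfy the recursion and the up-down symmetry (Corollary~\ref{conj}). In the last section we verify it for a family of finite quasiparabolic sets of infinite Coxeter groups, where the criterion of \cite{CM} need not apply.

\section{Notation and preliminaries}

We collect here the definitions and known results that we use, together with one computation.

\subsection{Matchings and pircon systems}
We write $u\lhd w$ if $w$ covers $u$, and $P_{\le w}=\{u\in P: u\le w\}$. A \emph{quasi special partial matching} of a poset is an involution $M$ such that
\begin{itemize}
\item each $u$ satisfies $M(u)\lhd u$, $M(u)=u$, or $M(u)\rhd u$;
\item if $u\lhd w$ and $M(u)\ne w$, then $M(u)<M(w)$.
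\end{itemize}
We call $M$ a \emph{descent} of $w$ if $M(w)\lhd w$. By the lifting property \cite[Lemma~2.4]{CM}, if $M(w)\le w$ then $M$ preserves $P_{\le w}$.

\begin{defi}
A \emph{matching system} is a pair $(P,S)$, where $P$ is a poset with a minimum $\hat0$ and with every $P_{\le w}$ finite, and $S$ is a family of quasi special partial matchings of order ideals of $P$ containing a descent of every $w\ne\hat0$. The ideal on which $M$ is defined is denoted $\dom M$.
\end{defi}

Such a poset is a connected pircon, hence graded \cite[Section~2.1]{CM}. We denote its rank function by $\rho$ and let $\rho(u,w)=\rho(w)-\rho(u)$.

A \emph{pircon system} is a matching system in which any two descents of an element are coherent \cite[Definition~2.12]{CM}. This holds trivially if no element has two descents. Only in examples do we need more. An orbit $\mathcal O$ of two matchings is a dihedral interval or a chain with fixed points at its ends; $m(\mathcal O)$ denotes its rank in the first case and its cardinality in the second. Two matchings of $P_{\le w}$ are \emph{strictly coherent}, and in particular coherent, if every $m(\mathcal O)$ divides the value of $m$ on the orbit of $w$.

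\subsection{$R$-polynomials and kernels}
Throughout, $\{x,z\}=\{q,-1\}$, so that $z=q-1-x$ and $xz=-q$. A \emph{refinement} of $(P,S)$ is a choice of a descent $M_w\in S$ for each $w\ne\hat0$. It defines polynomials $R^x_{u,w}$, equal to $0$ if $u\not\le w$ and to $1$ if $u=w$, by the recursion
\begin{equation}\label{rec}
R^x_{u,w}=\begin{cases}
R^x_{M(u),M(w)}&\text{if }M(u)\lhd u,\\
(q-1)R^x_{u,M(w)}+qR^x_{M(u),M(w)}&\text{if }M(u)\rhd u,\\
z\,R^x_{u,M(w)}&\text{if }M(u)=u,
\end{cases}
\end{equation}
with $M=M_w$. If $u\in\dom M$ and $u\not\le w$, all terms vanish by the lifting property.

We call $(P,S)$ \emph{calculating} if \eqref{rec} holds for every descent $M\in S$ of every $w$. Pircon systems are calculating \cite[Theorem~2.13]{CM}. We call $(P,S)$ \emph{symmetric} if it is calculating and, for all $M\in S$,
\begin{equation}\label{ud}
R^x_{u,w}=z\,R^x_{M(u),w}\qquad\text{whenever }M(u)\rhd u\text{ and }M(w)=w .
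\end{equation}
For a pircon system, this is the up-down symmetry \cite[Lemma~3.2]{CM}. Neither notion depends on $x$, because $R^x_{u,w}(q)=(-q)^{\rho(u,w)}R^z_{u,w}(q^{-1})$ by \cite[Proposition~2.10]{CM}.

For $f$ in the incidence algebra of $P$, let $\widetilde f_{u,w}(q)=q^{\rho(u,w)}f_{u,w}(q^{-1})$. The family $R^x$ is a \emph{kernel} if $R^x\cdot\widetilde{R^x}$ is the identity. In this case there is a unique family $P^x$, the \emph{Kazhdan--Lusztig polynomials}, with $P^x_{w,w}=1$, $\deg P^x_{u,w}<\rho(u,w)/2$ for $u<w$, and $R^x\cdot P^x=\widetilde{P^x}$ (see \cite[Section~6]{S}).

Let $\cM$ be the free $\Z[q^{\pm1/2}]$-module with basis $\{m_u\}_{u\in P}$. \emph{Antilinear} refers to the involution $a\mapsto\overline a$ that inverts $q^{1/2}$. As in \cite[Section~4]{CM}, for $u\in\dom M$ let
\begin{equation}\label{act}
T_Mm_u=\begin{cases}
m_{M(u)}&\text{if }M(u)\rhd u,\\
q\,m_{M(u)}+(q-1)m_u&\text{if }M(u)\lhd u,\\
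x\,m_u&\text{if }M(u)=u,
\end{cases}
\end{equation}
so that $T_M^{-1}=q^{-1}T_M+q^{-1}-1$. Given a refinement, let $\iota$ be the antilinear map with
\[
\iota(m_w)=q^{-\rho(w)}\sum_{u\le w}(-1)^{\rho(u,w)}R^x_{u,w}\,m_u ,
\]
and let $\Delta_M=\iota T_M-T_M^{-1}\iota$ on the span of $\{m_u:u\in\dom M\}$. The next lemma recasts the computations of \cite[Section~4]{CM} as equivalences.

\begin{lem}\label{op}
Let $M\in S$ and $w\in\dom M$.
\begin{enumerate}
\item If $M(w)\lhd w$, then \eqref{rec} holds for all $u$ if and only if $\Delta_M(m_{M(w)})=0$, if and only if $\Delta_M(m_w)=0$.
\item If $M(w)=w$, then \eqref{ud} holds for all $u$ if and only if $\Delta_M(m_w)=0$.
\item $R^x$ is a kernel if and only if $\iota^2$ is the identity.
\end{enumerate}
Hence $(P,S)$ is symmetric if and only if every $\Delta_M$ is zero, and in this case $R^x$ is a kernel.
\end{lem}
\begin{proof}
For $u,y\in\dom M$, let $D_{u,y}$ be the right side of \eqref{rec} with $y$ in place of $M(w)$. By \eqref{act}, the coefficient of $m_u$ in $T_M^{-1}\iota(m_y)$ is
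\[
-q^{-\rho(y)-1}(-1)^{\rho(y)-\rho(u)}D_{u,y}.
\]
For $y=M(w)\lhd w$, comparison with $\iota(m_w)$ gives the first equivalence in (1). The second follows from $\Delta_MT_M=-q^{-1}T_M\Delta_M$, a consequence of the quadratic relation.

For $y=w=M(w)$, comparison with $\iota(x\,m_w)$ shows that $\Delta_M(m_w)=0$ if and only if $D_{u,w}=zR^x_{u,w}$ for all $u$. If $M(u)\lhd u$, this equation is \eqref{ud}. If $M(u)=u$, it is trivial. If $M(u)\rhd u$, it follows from \eqref{ud}, since $z^2=(q-1)z+q$. This proves (2).

The coefficient of $m_u$ in $\iota^2(m_w)$ is $(-1)^{\rho(u,w)}(R^x\cdot\widetilde{R^x})_{u,w}$, which proves (3). Finally, if all $\Delta_M$ vanish, then $\iota^2$ commutes with every $T_M$. As $m_w=T_{M_w}m_{M_w(w)}$, it fixes every $m_w$ by induction.
\end{proof}

\subsection{Quasiparabolic sets}
Let $(W,S)$ be a Coxeter system and $X$ a $W$-set with a height function $\rho$ such that $|\rho(su)-\rho(u)|\in\{0,1\}$ for $s\in S$ and $u\in X$. Following \cite{RV}, $X$ is \emph{quasiparabolic} if, for all reflections $r$, all $s\in S$ and all $u\in X$:
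\begin{itemize}
\item[(QP1)] $\rho(ru)=\rho(u)$ implies $ru=u$;
\item[(QP2)] $\rho(ru)>\rho(u)$ and $\rho(sru)<\rho(su)$ imply $ru=su$.
\end{itemize}
Its \emph{Bruhat order} is generated by the relations $u<ru$ for $\rho(u)<\rho(ru)$.

All our quasiparabolic sets are transitive and bounded below. By \cite[Corollary~2.13]{RV}, exactly one element $\hat0$ is lowered by no simple reflection, and at most one element is raised by none. We normalize $\rho(\hat0)=0$.

For both values of $x$, formula \eqref{act} defines a module over the Hecke algebra of $W$ \cite[Theorem~7.1]{RV}. A \emph{bar operator} is an antilinear map $\beta$ of this module with $\beta(m_{\hat0})=m_{\hat0}$ and $\beta T_s=T_s^{-1}\beta$ for all $s\in S$. The Rains--Vazirani conjecture \cite[Conjecture~8.4]{RV}, in the form given in \cite{Mar}, asserts that a bar operator always exists.

\section{Up-down symmetry and Bruhat graphs}

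In a Coxeter group, the derivatives of the $R$-polynomials at $q=1$ detect the edges of the Bruhat graph (see \cite[Chapter~5]{BB}). In this section we use these derivatives to attach a graph to every symmetric system, and we show that such graphs characterize quasiparabolic sets.

\begin{defi}
A matching system $(P,S)$ is \emph{reflective} if there are sets $N(w)\subseteq P_{\le w}\setminus\{w\}$, for $w\in P$, such that for all $M\in S$ and $w\in\dom M$:
\begin{itemize}
\item[(G1)] if $M(w)\rhd w$, then $N(M(w))=\{w\}\cup M(N(w))$;
\item[(G2)] if $M(w)=w$, then $M(N(w))=N(w)$.
\end{itemize}
The \emph{Bruhat graph} has an edge $\{u,w\}$ whenever $u\in N(w)$.
\end{defi}

The sets $N(w)$ are determined by (G1). Conditions (G1) and (G2) imply
\begin{equation}\label{star}
u\in N(w),\ u\ne M(w)\quad\Longrightarrow\quad M(u)\in N(M(w))
\end{equation}
for all $w\in\dom M$. So $M$ is an automorphism of the Bruhat graph on $\dom M$, and it reverses only the edges $\{w,M(w)\}$.

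\begin{pro}\label{refl}
Every symmetric system is reflective. In a reflective system, $u\lhd w$ implies $u\in N(w)$.
\end{pro}
\begin{proof}
Take $x=-1$, so that $z=q$. By \eqref{rec} and induction, $R^x_{u,w}(1)=\delta_{u,w}$. Let $\omega(u,w)$ be the derivative of $R^x_{u,w}$ at $q=1$. If $M(w)\lhd w$, differentiating \eqref{rec} gives
\[
\omega(u,w)=\omega(M(u),M(w))+\delta_{u,M(w)}
\]
in all three cases. For $u=M(w)$ the first summand is zero. Hence $\omega$ takes only the values $0$ and $1$, and the sets $N(w)=\{u:\omega(u,w)=1\}$ satisfy (G1). If $M(w)=w$, differentiating \eqref{ud} gives $\omega(u,w)=\omega(M(u),w)$, which is (G2).

For the second statement, use induction on $\rho(w)$, and let $M$ be a descent of $w$. If $u=M(w)$, apply (G1). Otherwise $M(u)<M(w)$, and comparing ranks gives $M(u)\lhd M(w)$. Then $M(u)\in N(M(w))$, and $u\in N(w)$ by (G1).
\end{proof}

\begin{pro}\label{qp}
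Let $(W,S)$ act on a set $X$, and let $\rho:X\to\mathbb N$ satisfy $|\rho(su)-\rho(u)|=1$ whenever $su\ne u$. Suppose that $\rho(\hat0)=0$ and that every $u\ne\hat0$ is lowered by some $s\in S$. The following are equivalent:
\begin{enumerate}
\item $X$ is quasiparabolic;
\item there are sets $N(w)\subseteq\{u:\rho(u)<\rho(w)\}$ satisfying \textup{(G1)} and \textup{(G2)} for all $s\in S$, where $sw\rhd w$ is read as $\rho(sw)>\rho(w)$.
\end{enumerate}
In this case the Bruhat order is generated by the relations $u<w$ for $u\in N(w)$, and it makes $(X,S)$ a reflective system with rank function $\rho$.
\end{pro}
\begin{proof}
Assume (1), and let $N(w)$ consist of the elements $rw$, with $r$ a reflection, such that $\rho(rw)<\rho(w)$. Let $u\in N(w)$ with $u\neq sw$. By (QP2) we have $\rho(su)\le\rho(sw)$, and equality is excluded by (QP1) applied to $srs$. So \eqref{star} holds. Condition (G2) is a special case of \eqref{star}, and (G1) follows by applying \eqref{star} to $w$ and to $sw$.

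Assume (2). Then \eqref{star} holds, so $W$ acts by automorphisms on the graph with edges $\{u,w\}$, $u\in N(w)$. The pair $\{w,sw\}$ is an edge whenever $sw\ne w$. By conjugation, $\{w,rw\}$ is an edge whenever $r$ is a reflection and $rw\ne w$. This gives (QP1), and then (QP2) follows from \eqref{star}. By (G1) and induction on the height, every edge has the form $\{w,rw\}$. So the edges generate the Bruhat order.

By (G1), each $N(w)$ is finite, hence so is each $X_{\le w}$. An edge $\{w,sw\}$ is a covering relation, since the heights differ by $1$. Every covering relation is an edge, so \eqref{star} shows that each $s$ is a quasi special partial matching. Thus $(X,S)$ is a reflective system. Every $w\neq\hat0$ covers an element of height $\rho(w)-1$, so $\rho$ is the rank function.
\end{proof}

The fact that the Bruhat order of $X$ is a pircon is due to \cite{AHH}.

\section{Pircon kernels and quasiparabolic sets}

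The matchings of a system are only partially defined, so they do not generate a group. We first show that they can be extended freely without losing the Bruhat graph. The \emph{universal Coxeter group} on $S$ is the free product of groups of order two indexed by $S$.

\begin{thm}\label{complete}
Let $(P,S)$ be a reflective system and $W$ the universal Coxeter group on $S$. There is a quasiparabolic $W$-set $\widehat P$ such that:
\begin{enumerate}
\item $P$, with its given order, is an order ideal of the Bruhat order of $\widehat P$, and each generator extends the corresponding matching;
\item each generator $M$ raises all elements of $P\setminus\dom M$;
\item each element of $\widehat P\setminus P$ has exactly one descent and is fixed by no generator.
\end{enumerate}
If $(P,S)$ is symmetric, then so is $(\widehat P,S)$.
\end{thm}
\begin{proof}
Let $\widehat P$ consist of $P$ and of the formal words $M_k\cdots M_1\,p$, where $k\ge1$, $M_i\in S$, $M_{i+1}\ne M_i$ and $p\in P\setminus\dom M_1$. Such a word has height $\rho(p)+k$. A generator $M$ acts on $\dom M$ as it does in $P$, deletes the first letter of a word beginning with $M$, and is prefixed to every other element of $\widehat P$. This is an involution, so $W$ acts, and (2) and (3) hold.

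Keep the sets $N(p)$ for $p\in P$. For a word $M\eta$ with first letter $M$, define recursively
\[
N(M\eta)=\{\eta\}\cup M(N(\eta)).
\]
A generator changes heights by at most $1$, so by induction the elements of $N(M\eta)$ have smaller height than $M\eta$. If $M$ raises an element, then either that element lies in $\dom M$ or $M$ is prefixed to it, and (G1) holds in both cases. The fixed points of $M$ lie in $\dom M$, so (G2) holds. By Proposition~\ref{qp}, $\widehat P$ is quasiparabolic.

Since $N(p)\subseteq P$ for $p\in P$, the set $P$ is an order ideal of $\widehat P$. The induced order is the given one, because every edge of $P$ is a relation of $P$ and every covering relation of $P$ is an edge (Proposition~\ref{refl}).

Suppose that $(P,S)$ is symmetric. Conditions \eqref{rec} and \eqref{ud} concern pairs $(M,w)$ with $M(w)\le w$, and they involve only the elements below $w$. If $w\in P$, then $w\in\dom M$ by (2), so they hold by hypothesis. If $w\notin P$, then $M$ is the only descent of $w$ by (3), and \eqref{rec} holds by definition.
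\end{proof}

Next we describe the extensions that detect the up-down symmetry. Fix a refinement of $(P,S)$, and let $M\in S$ fix $w$. The \emph{cap} of $(M,w)$ is the poset obtained from $P_{\le w}$ by adding two elements $w^+$ and $w^{++}$ with $w<w^+<w^{++}$. Let $t$ be the transposition of $w$ and $w^+$, defined on $P_{\le w}\cup\{w^+\}$. Let $M^+$ agree with $M$ on $P_{\le w}$ and exchange $w^+$ with $w^{++}$. Both are quasi special partial matchings. We refine the cap by keeping the chosen descents on $P_{\le w}$, and using $t$ at $w^+$ and $M^+$ at $w^{++}$.

\begin{thm}\label{main}
For a matching system $(P,S)$, and in particular for a pircon system, the following are equivalent.
\begin{enumerate}
\item $(P,S)$ is symmetric.
\item $(P,S)$ is calculating, and the $R^x$-polynomials of $P$ and of all its caps are kernels.
\item $P$ is an order ideal of the Bruhat order of a quasiparabolic set $X$ that has a bar operator, and each $M\in S$ is the restriction of a simple reflection.
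\end{enumerate}
If \textup{(3)} holds, then $\iota$ is the restriction of the bar operator of $X$.
\end{thm}
\begin{proof}
(1)$\Rightarrow$(3). By Proposition~\ref{refl} and Theorem~\ref{complete}, $\widehat P$ is quasiparabolic and symmetric. By Lemma~\ref{op}, its map $\iota$ is a bar operator.

(3)$\Rightarrow$(1). Let $\beta$ be the bar operator, and choose a refinement of $(P,S)$. Both $\beta$ and $\iota$ fix $m_{\hat0}$. Both send $m_w$ to $T_{M_w}^{-1}$ applied to the image of $m_{M_w(w)}$; for $\iota$, this is Lemma~\ref{op}(1). So $\beta(m_w)=\iota(m_w)$ for all $w\in P$. Hence every $\Delta_M$ is zero, and $(P,S)$ is symmetric.

(1)$\Rightarrow$(2). Consider a cap, with the matchings of its refinement. Those inherited from $P$ satisfy \eqref{rec} and \eqref{ud}, and so does $M^+$. The matching $t$ is a descent only of $w^+$, and no element moved by $t$ lies below an element fixed by $t$. So the cap is a symmetric system, and Lemma~\ref{op} applies to it and to $P$.

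(2)$\Rightarrow$(1). Let $M(w)=w$. We prove that $\Delta_M(m_w)=0$ by induction on $\rho(w)$. Work in the cap of $(M,w)$, and write $T=T_{M^+}$ and $\Delta=\Delta_{M^+}$. We have $\Delta(m_u)=0$ for every $u<w$: if $M$ moves $u$, because the system is calculating, and if $M$ fixes $u$, by induction. We also have $\Delta(m_{w^+})=0$, by the choice of the refinement.

The quadratic relation gives $\iota T^{-1}=T\iota+q\Delta$. Since $\iota^2$ is the identity on the cap,
\[
m_{w^{++}}=\iota^2(m_{w^{++}})=\iota T^{-1}\iota(m_{w^+})=m_{w^{++}}+q\,\Delta\big(\iota(m_{w^+})\big).
\]
So $\Delta(\iota(m_{w^+}))=0$. The coefficient of $m_w$ in $\iota(m_{w^+})$ is $-q^{-\rho(w)-1}(q-1)\ne0$, and $\Delta$ kills all the other basis elements that occur. Hence $\Delta(m_w)=0$.
\end{proof}

The caps cannot be omitted from (2); see Example~\ref{six}.

Sections~4 and~5 of \cite{CM} deal with pircon systems whose matchings are defined on all of $P$. There, $W_P$ is the Coxeter group on $S$ in which $MN$ has the same order as it has as a permutation of $P$.

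\begin{cor}\label{same}
Let $(P,S)$ be a pircon system with the up-down symmetry whose matchings are defined on all of $P$. Then $P$ is a quasiparabolic $W_P$-set, and its order is the Bruhat order. The modules, the involutions $\iota^x$ and the elements $C'^x_w$ of \cite{CM} are the modules of \cite{RV} and the bar operators and canonical basis elements of \cite{Mar}.
\end{cor}
\begin{proof}
The first statement follows from Propositions~\ref{refl} and~\ref{qp}. The modules are given by the same formula, and $\iota^x$ is the bar operator by Theorem~\ref{main}. The standard basis of \cite{Mar} is $e_u=q^{-\rho(u)/2}m_u$. The element $C'^x_w=q^{-\rho(w)/2}\sum_uP^z_{u,w}m_u$ is fixed by $\iota^x$ \cite[Proposition~4.7]{CM}, and it is congruent to $e_w$ modulo $q^{-1/2}\Z[q^{-1/2}]$-combinations of the $e_u$. These two properties define the canonical basis.
\end{proof}

\begin{cor}\label{conj}
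The following statements are equivalent.
\begin{enumerate}
\item The Rains--Vazirani conjecture holds.
\item It holds for universal Coxeter groups of finite rank.
\item Every reflective system on a finite poset is symmetric.
\end{enumerate}
\end{cor}
\begin{proof}
Clearly (1) implies (2). Assume (2), and let $(P,S)$ be reflective with $P$ finite. Discarding repetitions, we may suppose that $S$ is finite. Then $\widehat P$ has a bar operator, so $(P,S)$ is symmetric by Theorem~\ref{main}.

Assume (3), and let $X$ be quasiparabolic and $w\in X$. Consider the restrictions of $s$ to $X_{\le u}$, for all $u\le w$ and $s\in S$ with $su\le u$. By Proposition~\ref{qp}, they form a reflective system on the finite poset $X_{\le w}$, which is therefore symmetric. As $w$ is arbitrary, $(X,S)$ is symmetric, and $\iota$ is a bar operator by Lemma~\ref{op}.
\end{proof}

\section{A signed Polo theorem}

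In this section we determine which polynomials occur as Kazhdan--Lusztig polynomials of symmetric systems. We take $x=-1$ and drop it from the notation, so $P_{u,w}$ stands for $P^{x}_{u,w}$. Let $[n]=1+q+\dots+q^{n-1}$, let $K_n$ be the chain with $n$ elements, and let $\oplus$ denote ordinal sum. A polynomial $f$ is \emph{palindromic of degree $n$} if $q^nf(q^{-1})=f(q)$.

The first step is to realize Stanley's characteristic kernel \cite{S} by matchings. For geometric lattices, this kernel defines the polynomials of \cite{EPW}, and the characterization below comes from \cite{PXY,BV}.

\begin{pro}\label{dist}
Every finite distributive lattice $L$ carries a symmetric pircon system in which each element other than $\hat0$ has exactly one descent. Its Kazhdan--Lusztig polynomials are the unique polynomials such that $P_{w,w}=1$, $\deg P_{u,w}<\rho(u,w)/2$ for $u<w$, and
\[
Z_{u,w}=\sum_{u\le y\le w}q^{\rho(u,y)}P_{y,w}
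\]
is palindromic of degree $\rho(u,w)$.
\end{pro}
\begin{proof}
Write $L$ as the lattice of order ideals of a poset with linear extension $p_1,\dots,p_n$. Define $M_i$ on the ideals contained in $\{p_1,\dots,p_i\}$: it adds or removes $p_i$ if the result is an ideal, and otherwise it does nothing.

Let $A\lhd B$ be two such ideals with $M_i(A)\neq B$. Either both contain $p_i$ or neither does, and if $p_i$ can be added to $A$ then it can be added to $B$. So $M_i(A)<M_i(B)$, and $M_i$ is a quasi special partial matching. The only descent of a nonempty ideal $B$ is $M_i$, where $i$ is the largest index with $p_i\in B$. Thus we have a pircon system. If $M_i(A)\rhd A$ and $M_i(B)=B$, then $A\not\subseteq B$, so both sides of \eqref{ud} vanish. The system is symmetric.

For $A\subseteq B$, let $a$ be the number of minimal elements of $B\setminus A$. We claim that
\begin{equation}\label{char}
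R_{A,B}=(q-1)^{a}q^{\rho(A,B)-a}=\sum_{A\le C\le B}\mu(A,C)\,q^{\rho(C,B)},
\end{equation}
where $\mu$ is the M\"obius function. Let $M_i$ be the descent of $B$. The recursion \eqref{rec} deletes $p_i$ and multiplies by $1$ if $p_i\in A$, by $q-1$ if $p_i$ is minimal in $B\setminus A$, and by $q$ otherwise. This gives the first equality. The second is the usual formula for the M\"obius function of a distributive lattice.

So $R=\mu\cdot\widetilde\zeta$, where $\zeta=\mu^{-1}$. The equation $R\cdot P=\widetilde P$ becomes $\widetilde\zeta\cdot P=\zeta\cdot\widetilde P$, that is, $Z=\widetilde Z$.
\end{proof}

From now on, every distributive lattice carries such a system. By Proposition~\ref{dist}, $P_{u,w}$ depends only on the interval $[u,w]$, has constant term $1$, and is multiplicative under direct products. Let $F(L)=P_{\hat0,\hat1}$.

\begin{lem}\label{small}
\begin{enumerate}
\item If $L$ is a product of chains, then $F(L)=1$.
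\item If $L=K_1\oplus(K_a\times K_b)$ with $a\ge b\geq 1$, then $F(L)=[b]$.
\item If $L=(K_a\times K_b)\oplus K_k$ with $a,b\ge2$ and $k\ge1$, then $F(L)=1-q$ and $F(K_1\oplus L)=1$.
\end{enumerate}
\end{lem}
\begin{proof}
In each case the proposed polynomial satisfies the degree bound, so it suffices to check that it makes $Z_{\hat0,\hat1}$ palindromic of the right degree. This is clear in (1). In (2) we get $[b]+q[a][b]=[a+1][b]$.

In (3), every proper upper interval is a chain or a smaller lattice of the same form. By induction we get
\[
(1-q)[a-1][b-1]+q^{a-1}[b-1]+q^{b-1}[a-1]+q^{a+b-2}[k+1]=[a+b+k-1]
\]
for $L$, and then $1+q[a+b+k-1]=[a+b+k]$ for $K_1\oplus L$.
\end{proof}

For $w\in L$, let $c(w)$ be the leading coefficient of $P_{w,\hat1}$, and define the \emph{defect}
\[
d(w)=\rho(w,\hat1)-2\deg P_{w,\hat1}.
\]
The defect is positive unless $w=\hat1$, and it is additive under direct products.

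A \emph{marked lattice} is a finite distributive lattice $L$ with a chosen element $\varphi\ne\hat0$. Let $I=\{w\in L:w\not\ge\varphi\}$, an order ideal containing $\hat0$. For $k\ge1$, we say that $L$ is \emph{$k$-admissible} if $d(w)\ge k$ for all $w\in I$, and in this case we let
\[
G_k(L)=\sum_{w\in I,\ d(w)=k}c(w)\,q^{\,k+\deg P_{w,\hat1}}\,P_{\hat0,w}.
\]

We use two operations. The product $L_1\times L_2$ is marked by $(\varphi_1,\varphi_2)$. The \emph{double} of $L$, an instance of Day's construction \cite{Day}, is the sublattice
\[
L'=\{(w,0):w\in L\}\cup\{(w,1):w\ge\varphi\}
\]
of $L\times K_2$, marked by $(\varphi,0)$. We identify $w$ with $(w,0)$, so that $L$ and $L'$ have the same ideal $I$.

\begin{lem}\label{ops}
\begin{enumerate}
\item If $L_1$ and $L_2$ are $k$-admissible, then so is $L_1\times L_2$, and
\[
G_k(L_1\times L_2)=G_k(L_1)F(L_2)+F(L_1)G_k(L_2).
\]
\item If $L$ is $k$-admissible with $k\ge2$, then $L'$ is $(k-1)$-admissible, $F(L')=(1+q)F(L)$, and $G_{k-1}(L')=G_k(L)$.
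\item For every marked lattice, $F(L')=(1+q)F(L)-G_1(L)$.
\end{enumerate}
\end{lem}
\begin{proof}
A pair $(w_1,w_2)$ lies in the ideal of $L_1\times L_2$ if and only if $w_1\in I_1$ or $w_2\in I_2$. Its defect is then at least $k$. Equality holds if and only if one coordinate lies in its ideal and has defect $k$ while the other is the maximum. This proves (1).

Let $\hat1$ and $\hat1'$ be the maxima of $L$ and $L'$. We claim that, for $u\in I$,
\begin{equation}\label{double}
P_{u,\hat1'}=(1+q)P_{u,\hat1}-\sum_{\substack{w\in I,\ w\ge u\\ d(w)=1}}c(w)\,q^{(\rho(w,\hat1)+1)/2}\,P_{u,w}.
\end{equation}
This is an analogue of the classical Kazhdan--Lusztig recursion. Denote the right side by $Q_u$, and let $n=\rho(u,\hat1)$.

We first check that $\deg Q_u<(n+1)/2$. The summands with $w>u$ satisfy this bound. So does $(1+q)P_{u,\hat1}$, unless $d(u)=1$, in which case its leading term is cancelled by the summand with $w=u$.

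For $y\ge\varphi$, multiplicativity gives $P_{(y,0),\hat1'}=P_{(y,1),\hat1'}=P_{y,\hat1}$. Since $I$ is an order ideal,
\begin{multline*}
\sum_{y\in I,\ y\ge u}q^{\rho(u,y)}Q_y+(1+q)\sum_{y\notin I,\ y\ge u}q^{\rho(u,y)}P_{y,\hat1}\\
=(1+q)Z_{u,\hat1}-\sum_{\substack{w\in I,\ w\ge u\\ d(w)=1}}c(w)\,q^{(\rho(w,\hat1)+1)/2}Z_{u,w}.
\end{multline*}
Every term on the right is palindromic of degree $n+1$. By Proposition~\ref{dist} and downward induction on $u$, we get \eqref{double}.

Taking $u=\hat0$ gives (3). Under the hypothesis of (2), the sum in \eqref{double} is empty. So for $u\in I$ the degree of the polynomial increases by $1$, its leading coefficient is unchanged, and the defect decreases by $1$. The polynomials $P_{\hat0,u}$ are unchanged, and (2) follows.
\end{proof}

The next lemma supplies lattices whose polynomial is trivial at the minimum, while $G_k$ is essentially arbitrary.

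\begin{lem}\label{blocks}
Let $k\ge1$ and $g\in\mathbb N\,q^k+q^{k+1}\Z[q]$. There is a $k$-admissible marked lattice $L$ with $F(L)=1$ and $G_k(L)=g$.
\end{lem}
\begin{proof}
By Lemma~\ref{ops}(1), the set of polynomials $g$ obtained in this way is closed under addition. So it suffices to obtain $q^{k+r}$ for all $r\ge0$ and $-q^{k+1}[m]$ for all $m\ge1$.

For the first family, let $n=k+r$, and let $L$ be the sublattice
\[
\{(i,j):0\le i\le n,\ 0\le j\le r+1,\text{ and }i\ge1\text{ if }j\ge2\}
\]
of $K_{n+1}\times K_{r+2}$, marked by $(1,0)$. Then $I=\{\hat0,w\}$, where $w=(0,1)$. The interval $[w,\hat1]$ is $K_1\oplus(K_n\times K_{r+1})$, so $P_{w,\hat1}=[r+1]$ and $d(w)=n-r=k$. The upper intervals of the elements outside $I$ are products of chains. The polynomial
\[
1+q[r+1]+q[n][r+2]=[n+1][r+2]
\]
is palindromic of degree $n+r+1$, so $F(L)=1$ and $d(\hat0)=n+r+1>k$. Hence $L$ is $k$-admissible and $G_k(L)=q^{k+r}$.

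For the second family, let $L=K_1\oplus(K_{m+1}\times K_{m+1})\oplus K_k$. Give the middle summand coordinates $(i,j)$ with $0\le i,j\le m$, and mark $(m,0)$. Then $I$ consists of $\hat0$ and the points with $i<m$. By Lemma~\ref{small}:
\begin{itemize}
\item $F(L)=1$, and $d(\hat0)=2m+k+1$;
\item a point $(i,m)$ with $i<m$ has polynomial $1$ and defect $m-i+k$;
\item a point $(i,j)$ with $i,j<m$ has polynomial $1-q$ and defect $(m-i)+(m-j)+k-2$.
\end{itemize}
So $L$ is $k$-admissible, and the only element of $I$ of defect $k$ is $w=(m-1,m-1)$. Since $[\hat0,w]=K_1\oplus(K_m\times K_m)$, we have $P_{\hat0,w}=[m]$ and $G_k(L)=-q^{k+1}[m]$.
\end{proof}

\begin{thm}\label{polo}
Let $f\in\Z[q]$ with $f(0)=1$. There is a pircon system with the up-down symmetry, on a finite distributive lattice, such that $P_{\hat0,\hat1}=f$.
\end{thm}
\begin{proof}
Let $a_1$ be the coefficient of $q$ in $f$, and choose $k\ge\max(1,a_1)$. Let $h\in\Z[q]$ be the truncation in degrees at most $k$ of the power series $f/(1+q)^{k-1}$. Its constant term is $1$ and its linear coefficient is $a_1-k+1\le1$. Hence
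\[
g_A=(1+q)^{k-1}h-f\in q^{k+1}\Z[q],\qquad g_B=1+q-h\in\mathbb N\,q+q^2\Z[q].
\]

By Lemma~\ref{blocks}, there is a $k$-admissible marked lattice with $F=1$ and $G_k=g_A$. Double it $k-1$ times. By Lemma~\ref{ops}(2), the result is a marked lattice $A$ with $F(A)=(1+q)^{k-1}$ and $G_1(A)=g_A$. By Lemma~\ref{blocks} again, there is a marked lattice $B$ with $F(B)=1$ and $G_1(B)=g_B$.

By parts (1) and (3) of Lemma~\ref{ops}, the double $L$ of $A\times B$ satisfies
\[
F(L)=(1+q)^k-g_A-(1+q)^{k-1}g_B=(1+q)^{k-1}h-g_A=f.\qedhere
\]
\end{proof}

\begin{cor}
Every $f\in\Z[q]$ with $f(0)=1$ is a Kazhdan--Lusztig polynomial of a pircon system with the up-down symmetry whose matchings are defined everywhere. Hence it is also, in the normalization of Corollary~\ref{same}, a coefficient of a canonical basis element of a quasiparabolic set.
\end{cor}
\begin{proof}
Apply Theorem~\ref{complete} to the system of Theorem~\ref{polo}. Every element of the completion other than $\hat0$ has exactly one descent, so the completion is a pircon system. Now use Corollary~\ref{same}.
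\end{proof}

\begin{exa}\label{six}
Let $L=K_1\oplus(K_2\times K_2)\oplus K_1$, the lattice of ideals of the poset with $p_1<p_2,p_3<p_4$, and let $u=\{p_1\}$. By Lemma~\ref{small}, the system of Proposition~\ref{dist} has $P_{u,\hat1}=1-q$. The same lattice is the quotient of $S_4$ by the parabolic subgroup $S_2\times S_2$. Left multiplication makes it a pircon system with the up-down symmetry \cite[Theorem~3.8]{CM}, and for this system $P_{u,\hat1}=1$ (see \cite{Deo}). So the polynomials of a symmetric system are not determined by the poset, not even by the whole lower interval.

Now add to the first system the matching $M$ that adds or removes $p_2$ whenever the result is an ideal, and fixes $\hat0$ and $\hat1$. It extends $M_2$ and is strictly coherent with $M_3$. So we still have a pircon system, and its $R$-polynomials are the kernel \eqref{char}. However, $R_{u,\hat1}=q(q-1)^2$ and $R_{M(u),\hat1}=q(q-1)$, so \eqref{ud} fails. Thus the kernel property on $L$ alone does not imply the up-down symmetry.
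\end{exa}

\section{A mirror construction}

In \cite{CM}, the up-down symmetry is verified by means of braid relations between strictly coherent matchings. In this last section we construct finite quasiparabolic sets in which it holds by a duality argument instead.

Let $Y$ be a finite quasiparabolic $W$-set, and let $\tau$ be the unique element raised by no simple reflection. It is the maximum of $Y$. Let $Y'=\{y':y\in Y\}$ be a second copy of $Y$, with
\[
\rho(y')=2\rho(\tau)+1-\rho(y).
\]
The group $W$ acts on both copies. Let a new generator $t$ act on $Y^\sharp=Y\sqcup Y'$ as the transposition of $\tau$ and $\tau'$, and let $W^\sharp$ be the free product of $W$ and $\langle t\rangle$.

\begin{thm}\label{mirror}
The $W^\sharp$-set $Y^\sharp$ is quasiparabolic. If $Y$ has a bar operator, then so does $Y^\sharp$.
\end{thm}
\begin{proof}
Let $\Gamma(y)$ be the set of neighbors of $y$ in the Bruhat graph of $Y$. Keep the sets $N(y)$ for $y\in Y$, and let
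\[
N(y')=\{y\}\cup\Gamma(y)\cup\{u':u\in\Gamma(y),\ \rho(u)>\rho(y)\}.
\]
Each $s\in S$ is an automorphism of the graph of $Y$ that reverses only the edges $\{y,sy\}$. So (G1) and (G2) hold for $s$. For $t$, we have $N(\tau')=\{\tau\}\cup N(\tau)$, which is (G1). If $y\ne\tau$, then $N(y)$ contains neither $\tau$ nor $\tau'$, and $N(y')$ contains both or neither. This is (G2). By Proposition~\ref{qp}, $Y^\sharp$ is quasiparabolic.

By Theorem~\ref{main}, the existence of a bar operator does not depend on $x$, so we take $x=q$. Let $v=q^{1/2}$, $H_s=v^{-1}T_s$ and $e_u=v^{-\rho(u)}m_u$. Let $V$ be the module of $Y$ and $\beta$ its bar operator. Consider the bilinear form on $V$ for which the $e_y$ are orthonormal; each $H_s$ is self-adjoint. Define an antilinear map $\psi$ of $V$ by
\[
\langle\psi a,b\rangle=\overline{\langle a,\beta b\rangle}.
\]
Then $\psi H_s=H_s^{-1}\psi$. Since $\beta$ is unitriangular and $\tau$ is the maximum, we have $\psi e_\tau=e_\tau$ and $\langle\beta b,e_\tau\rangle=\overline{\langle b,e_\tau\rangle}$ for all $b\in V$. The map $\Lambda=v^{-1}\beta\psi-v$ is linear and commutes with every $H_s$.

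Let $\kappa$ be the antilinear map with $\kappa e_y=e_{y'}$. By \eqref{act}, $\kappa H_s=H_s^{-1}\kappa$. The module of $Y^\sharp$ is $V\oplus\kappa V$, and we define
\[
\beta^\sharp(a+\kappa b)=\beta a+\Lambda b+\kappa\psi b\qquad(a,b\in V).
\]
This map is antilinear, fixes $e_{\hat0}$, and satisfies $\beta^\sharp H_s=H_s^{-1}\beta^\sharp$ for $s\in S$.

It remains to treat $t$. For every $m$ in the module we have $(H_t-v)m=\delta(m)\,\xi$, where
\[
\xi=e_{\tau'}-ve_\tau,\qquad \delta(a+\kappa b)=\langle a,e_\tau\rangle-v^{-1}\overline{\langle b,e_\tau\rangle}.
\]
First,
\[
\beta^\sharp\xi=e_{\tau'}+\Lambda e_\tau-v^{-1}\beta e_\tau=\xi .
\]
Second, $\langle\Lambda b,e_\tau\rangle=v^{-1}\overline{\langle\psi b,e_\tau\rangle}-v\langle b,e_\tau\rangle$, so
\[
\delta\big(\beta^\sharp(a+\kappa b)\big)=\overline{\langle a,e_\tau\rangle}-v\langle b,e_\tau\rangle=\overline{\delta(a+\kappa b)} .
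\]
Hence $\beta^\sharp$ commutes with $H_t-v$. As $H_t^{-1}=H_t-v+v^{-1}$, this says that $\beta^\sharp H_t=H_t^{-1}\beta^\sharp$.
\end{proof}

For $Y=S_n/S_{n-1}$, the set $Y^\sharp$ is the parabolic quotient $B_n/B_{n-1}$. In general, the construction can be iterated, starting from any finite parabolic quotient.

\begin{exa}
Let $Y=K_2\times K_2$, with commuting generators $a$ and $b$. Then $Y^\sharp=Y\oplus Y$. The only elements with two descents are the maxima of the two squares, where $a$ and $b$ are strictly coherent. So $(Y^\sharp,\{a,b,t\})$ is a pircon system, and it has the up-down symmetry by Theorems~\ref{main} and~\ref{mirror}.

The matching $t$ fixes the maximum of $Y^\sharp$. The $\langle t,a\rangle$-orbit of the maximum has $m=2$, while the orbit $\{a\tau,\tau,\tau',a\tau'\}$ has $m=4$. The same holds for $b$. So $t$ is strictly coherent with neither descent of the maximum, and the criterion of \cite[Lemma~3.4]{CM} does not apply.
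\end{exa}

\begin{thebibliography}{99}

\bibitem{AHH} N. Abdallah, M. Hansson, A. Hultman, \emph{Topology of posets with special partial matchings}, Adv. Math. 348 (2019), 255--276.

\bibitem{BB} A. Bj\"orner, F. Brenti, \emph{Combinatorics of Coxeter Groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem{BV} T. Braden, A. Vysogorets, \emph{Kazhdan--Lusztig polynomials of matroids under deletion}, Electron. J. Combin. 27 (2020).

\bibitem{BCM1} F. Brenti, F. Caselli, M. Marietti, \emph{Special matchings and Kazhdan--Lusztig polynomials}, Adv. Math. 202 (2006), 555--601.

\bibitem{BCM2} F. Brenti, F. Caselli, M. Marietti, \emph{Diamonds and Hecke algebra representations}, Int. Math. Res. Not. (2006).

\bibitem{Ca} F. Caselli, \emph{A simple combinatorial proof of a generalization of a result of Polo}, Represent. Theory 8 (2004), 479--486.

\bibitem{CM} F. Caselli, M. Marietti, \emph{Pircon kernels and up-down symmetry}, arXiv:2009.05374.

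\bibitem{Day} A. Day, \emph{A simple solution to the word problem for lattices}, Canad. Math. Bull. 13 (1970), 253--254.

\bibitem{Deo} V. Deodhar, \emph{On some geometric aspects of Bruhat orderings II. The parabolic analogue of Kazhdan--Lusztig polynomials}, J. Algebra 111 (1987), 483--506.

\bibitem{EPW} B. Elias, N. Proudfoot, M. Wakefield, \emph{The Kazhdan--Lusztig polynomial of a matroid}, Adv. Math. 299 (2016), 36--70.

\bibitem{EW} B. Elias, G. Williamson, \emph{The Hodge theory of Soergel bimodules}, Ann. of Math. 180 (2014), 1089--1136.

\bibitem{Mar} E. Marberg, \emph{Bar operators for quasiparabolic conjugacy classes in a Coxeter group}, arXiv:1408.0589.

\bibitem{M} M. Marietti, \emph{Kazhdan--Lusztig $R$-polynomials for pircons}, arXiv:1907.00858.

\bibitem{O} OpenAI, \emph{Combinatorial invariance of Kazhdan--Lusztig polynomials}, preprint (2026), github.com/openai/math.

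\bibitem{Po} P. Polo, \emph{Construction of arbitrary Kazhdan--Lusztig polynomials in symmetric groups}, Represent. Theory 3 (1999), 90--104.

\bibitem{PXY} N. Proudfoot, Y. Xu, B. Young, \emph{The $Z$-polynomial of a matroid}, Electron. J. Combin. 25 (2018).

\bibitem{RV} E. M. Rains, M. J. Vazirani, \emph{Deformations of permutation representations of Coxeter groups}, J. Algebraic Combin. 37 (2013), 455--502.

\bibitem{S} R. P. Stanley, \emph{Subdivisions and local $h$-vectors}, J. Amer. Math. Soc. 5 (1992), 805--851.

\end{thebibliography}

\end{document}
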